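\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Del}{\Delta}

\begin{document}

\title[A short proof of the selection theorem]
{A short proof of the selection theorem for a discounted degenerate viscous Hamilton--Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mitake and Tran showed that the discounted solutions of a convex, degenerate viscous Hamilton--Jacobi equation converge as the discount vanishes, and they identified the limit by means of stochastic Mather measures. We deduce their full theorem from one inequality, which comes from comparing two classical solutions. The proof needs no commutation lemma or other smoothing of viscosity solutions by convolution, no Lagrangian, and no minimax theorem. We also show that the convergence alone follows from the classical maximum principle, without any measures.
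\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\T^n=\R^n/\Z^n$. This paper concerns the behavior, as $\ep\to0$, of the viscosity solution $u^\ep$ of the discounted equation
\[
{\rm (E)}_\ep \qquad \ep u^\ep+H(x,Du^\ep)=a(x)\Del u^\ep \qquad\text{in } \T^n.
\]
The standing assumptions are the following.
\begin{itemize}
\item[(H1)] The Hamiltonian $H\in C^2(\T^n\times\R^n)$ is convex in $p$, $H(x,p)/|p|\to+\infty$ uniformly in $x$ as $|p|\to\infty$, and $|D_xH|\le C(1+|H|)$ for some $C>0$.
\item[(H2)] The coefficient $a\in C^2(\T^n)$ is nonnegative.
\end{itemize}
These are the assumptions of Mitake and Tran \cite{MT}, except that their bound $|D_xH|\le C(1+H)$ is slightly relaxed, so that (H1) is preserved when a smooth function of $x$ is added to $H$. Solutions, subsolutions and supersolutions are always continuous and understood in the viscosity sense.

By a classical argument going back to Lions, Papanicolaou and Varadhan \cite{LPV}, there is exactly one constant $c$ for which $H(x,Du)=a(x)\Del u+c$ has a solution on $\T^n$. As in \cite{MT}, we normalize $c=0$, which amounts to replacing $H$ by $H-c$ and $u^\ep$ by $u^\ep+c/\ep$. Thus the \emph{ergodic problem}
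\[
{\rm (E)} \qquad H(x,Du)=a(x)\Del u \qquad\text{in } \T^n
\]
is solvable. The family $\{u^\ep\}$ is then precompact in $C(\T^n)$, and its limit points as $\ep\to0$ solve (E). Since (E) can have many solutions, even modulo constants, one has to decide whether there is only one limit point, and which solution it is.

For $a\equiv0$ this was settled by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} using weak KAM theory. Ni and Zavidovique \cite{NZ} recently gave a short alternative proof in that case, with truncated calibrated curves and Mather measures. Convexity cannot be dropped, by an example of Ziliotto \cite{Z}.

For degenerate diffusions we know of two approaches. The first, due to Mitake and Tran \cite{MT}, constructs measures by the nonlinear adjoint method of Evans \cite{Ev} (see also \cite{T}). These measures are tested against $C^2$ functions, so viscosity solutions are replaced by smooth approximate subsolutions. This is the hard step. In \cite{MT} it is done by a commutation lemma, which involves sup-convolutions, the equivalence of viscosity and distributional solutions, a bound on $a\Del u$, and uniform commutator estimates near the zeros of $a$. Chen and Zhu \cite{CZ}, who allow matrix diffusions, use instead a Lasry--Lions regularization followed by a mollification, in the spirit of \cite{GMT}. The second approach, due to Ishii, Mitake and Tran \cite{IMT}, covers fully nonlinear equations. It shows that a cone of Lagrangians and viscosity subsolutions is convex, and obtains measures from Sion's minimax theorem. These measures are defined differently from those in the selection formula of \cite{MT}.

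Our observation is that the hard step can be left out. A solution $w$ of (E) also solves
\[
\ep v+H(x,Dv)-a(x)\Del v=f(x), \qquad\text{with } f=\ep w .
\]
We approximate the \emph{datum} $f$ instead of the solution, and solve this equation with the same added viscosity that is used to define the measures. The result is a classical solution which can be tested against the adjoint equation with no error term. The function $w$ enters only through the comparison principle. This gives Lemma \ref{lem:key}, and two applications of that lemma prove the main theorem of \cite{MT}.

\begin{thm}\label{thm:main}
Let $\cM$ be the set of stochastic Mather measures of \cite{MT}, recalled in Section {\rm\ref{subsec:M}}. Let $\cE$ be the set of solutions $\phi$ of {\rm(E)} such that
\begin{equation}\label{constraint}
\int_{\T^n\times\R^n}\phi\,d\mu\le0 \qquad\text{for all } \mu\in\cM.
\end{equation}
Then, as $\ep\to0$,
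\[
u^\ep\to u^0:=\sup_{\phi\in\cE}\phi \qquad\text{uniformly on } \T^n.
\]
\end{thm}

Measures are needed only because they occur in the formula for $u^0$. The convergence itself follows at once from the inequality
\begin{equation}\label{three}
u^\lam-u^\ep\le\|u^\lam-u^\del\|_{\infty} \quad\text{in } \T^n, \qquad\text{for } 0<\lam<\ep<\del,
\end{equation}
which we prove by taking one convex combination and looking at a maximum point. All the proofs mentioned above rely on some form of Mather measure, and we have not found \eqref{three} in the literature.

Several ingredients are borrowed. The division of the proof of Theorem \ref{thm:main} into an upper and a lower bound is that of \cite{DFIZ}. Integrating a convexity inequality against the adjoint solution is as in \cite{MT}, and solutions of an ergodic problem serve as data of a regularized Cauchy problem in \cite{MT2}. An inequality like that of Lemma \ref{lem:key} holds for the minimax measures of \cite{IMT}, where it is applied in the same two ways. A measure-free study of the different quantity $\ep u^\ep$, for noncoercive first order problems, is in \cite{CGMQ}. The contributions of this paper are the direct proof of Lemma \ref{lem:key} for the adjoint measures, and \eqref{three}.

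\medskip
Section \ref{sec:key} recalls the definition of $\cM$ and proves Lemma \ref{lem:key}. Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:three}, which is not needed for that proof, establishes \eqref{three}. For completeness, the appendix proves the standard well-posedness facts that we use.

\section{Preliminaries and the key estimate}\label{sec:key}

\subsection{Regularized equations and the set $\cM$}\label{subsec:M}
For $\eta\ge0$ we write
\[
F^\eta[v]:=H(x,Dv)-(a(x)+\eta^2)\Del v, \qquad F:=F^0.
\]
The following lemma collects the Bernstein estimate, the vanishing viscosity limit and the comparison principle. These classical facts concern a fixed discount, do not depend on convexity, and are also the starting point of \cite{MT}.

\begin{lem}\label{lem:std}
Let $\ep>0$ and $f\in C^\infty(\T^n)$.
\begin{itemize}
\item[(i)] For $0<\eta\le1$, the equation $\ep v+F^\eta[v]=f$ has a unique solution $v^\eta\in C^2(\T^n)$. Moreover $\|\ep v^\eta\|_\infty+\|Dv^\eta\|_\infty\le C$, where $C$ depends only on $H$, $a$ and $f$.
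\item[(ii)] As $\eta\to0$, $v^\eta$ converges uniformly to a solution $v$ of $\ep v+F[v]=f$. Every subsolution of this equation lies below $v$, and every supersolution lies above $v$.
\end{itemize}
\end{lem}

For $f=0$ we denote $v^\eta$ by $u^{\ep,\eta}$, and $v$ is $u^\ep$. In particular the functions $u^\ep$ are equi-Lipschitz. If $\phi$ solves (E), then $\phi-\max\phi$ is a subsolution and $\phi-\min\phi$ is a supersolution of (E)$_\ep$, so $u^\ep$ lies between them. Hence $\{u^\ep\}_{\ep>0}$ is bounded and precompact in $C(\T^n)$. By the stability of viscosity solutions, its limit points as $\ep\to0$ solve (E).

We now recall the measures of \cite{MT}. The linearization of $v\mapsto\ep v+F^\eta[v]$ at $u^{\ep,\eta}$ is
\[
\cL^{\ep,\eta}\varphi:=\ep\varphi+D_pH(x,Du^{\ep,\eta})\cdot D\varphi-(a(x)+\eta^2)\Del\varphi .
\]
Given $x_0\in\T^n$, let $\theta^{\ep,\eta}$ solve the adjoint equation $(\cL^{\ep,\eta})^*\theta^{\ep,\eta}=\ep\del_{x_0}$, that is,
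\begin{equation}\label{adjoint}
\int_{\T^n}(\cL^{\ep,\eta}\varphi)\,\theta^{\ep,\eta}\,dx=\ep\varphi(x_0) \qquad\text{for all } \varphi\in C^2(\T^n).
\end{equation}
Thus $\theta^{\ep,\eta}$ is $\ep$ times the Green function of a uniformly elliptic operator. It is nonnegative by the maximum principle, and $\varphi\equiv1$ shows that its integral is $1$.

Let $\nu^{\ep,\eta}$ be the image of $\theta^{\ep,\eta}\,dx$ under $x\mapsto(x,Du^{\ep,\eta}(x))$. Consider sequences $\ep_j\to0$ and $\eta_k\to0$ for which the weak limits
\begin{equation}\label{limits}
\nu^{\ep_j}=\lim_{k\to\infty}\nu^{\ep_j,\eta_k}\quad\text{for each } j,
\qquad \nu=\lim_{j\to\infty}\nu^{\ep_j}
\end{equation}
exist. By Lemma \ref{lem:std}\,(i), all the $\nu^{\ep,\eta}$ are probability measures on one compact subset of $\T^n\times\R^n$. So, for any $x_0$ and any sequence $\ep_j\to0$, a diagonal argument gives \eqref{limits} for some sequence $\eta_k\to0$ and some subsequence of $\{\ep_j\}$.

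Let $\mu$ be the image of $\nu$ under $(x,p)\mapsto(x,D_pH(x,p))$. The set $\cM$ consists of all $\mu$ obtained in this way, for all choices of $x_0$, $\{\ep_j\}$ and $\{\eta_k\}$. In \cite{MT} this last change of variables is written in inverse form, through the Legendre transform of $H$. In either form it leaves $x$ unchanged, and all that we use is
\begin{equation}\label{marginal}
\int g\,d\mu=\int g\,d\nu=\lim_{j\to\infty}\int g\,d\nu^{\ep_j} \qquad\text{for all } g\in C(\T^n).
\end{equation}
Here and below, integrals without a domain are over $\T^n\times\R^n$.

\subsection{The key estimate}

\begin{lem}\label{lem:key}
Fix $x_0\in\T^n$ and $\ep>0$, and suppose that $\nu^{\ep,\eta_k}\rightharpoonup\nu^\ep$ for a sequence $\eta_k\to0$. If $f\in C(\T^n)$ and $w$ is a subsolution of $\ep w+F[w]=f$, then
\begin{equation}\label{key}
\ep\,(w-u^\ep)(x_0)\le\int f\,d\nu^\ep .
\end{equation}
\end{lem}

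\begin{proof}
We may assume that $f$ is smooth. Indeed, $f$ is a uniform limit of smooth functions lying above it, and $w$ remains a subsolution when $f$ is increased.

Let $v^\eta$ and $v$ be as in Lemma \ref{lem:std}. Since $H$ is convex in $p$,
\[
\cL^{\ep,\eta}(v^\eta-u^{\ep,\eta})
\le\big(\ep v^\eta+F^\eta[v^\eta]\big)-\big(\ep u^{\ep,\eta}+F^\eta[u^{\ep,\eta}]\big)=f .
\]
Integrating against $\theta^{\ep,\eta}\ge0$ and using \eqref{adjoint}, we get
\[
\ep\,(v^\eta-u^{\ep,\eta})(x_0)\le\int f\,d\nu^{\ep,\eta}.
\]
Letting $\eta=\eta_k\to0$ gives \eqref{key} with $v$ in place of $w$. Finally, $w\le v$ by Lemma \ref{lem:std}\,(ii).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $u$ be any limit point of $u^\ep$ in $C(\T^n)$ as $\ep\to0$.

\begin{prop}\label{prop:lower}
We have $\phi\le u$ for every $\phi\in\cE$.
\end{prop}

\begin{proof}
Fix $x_0\in\T^n$. Choose $\ep_j\to0$ and $\eta_k\to0$ such that $u^{\ep_j}\to u$ and \eqref{limits} holds, and let $\mu\in\cM$ be the resulting measure. Lemma \ref{lem:key}, with $\ep=\ep_j$, $w=\phi$ and $f=\ep_j\phi$, gives
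\[
\phi(x_0)-u^{\ep_j}(x_0)\le\int\phi\,d\nu^{\ep_j}.
\]
By \eqref{marginal} and \eqref{constraint}, in the limit $\phi(x_0)-u(x_0)\le\int\phi\,d\mu\le0$.
\end{proof}

\begin{prop}\label{prop:upper}
We have $u\in\cE$.
\end{prop}

\begin{proof}
We know that $u$ solves (E). Let $\mu\in\cM$ be arbitrary, and let $x_0$, $\{\ep_j\}$, $\{\eta_k\}$ now be the data that generate $\mu$. Fix $\del>0$. Lemma \ref{lem:key}, with $\ep=\ep_j$, $w=u^\del$ and $f=(\ep_j-\del)u^\del$, gives
\[
\ep_j\,(u^\del-u^{\ep_j})(x_0)\le(\ep_j-\del)\int u^\del\,d\nu^{\ep_j}.
\]
As $j\to\infty$, the left side tends to $0$ and the right side to $-\del\int u^\del\,d\mu$. Hence $\int u^\del\,d\mu\le0$ for every $\del>0$, and therefore $\int u\,d\mu\le0$.
\end{proof}

By the two propositions, $u$ is the largest element of $\cE$, so $u=u^0$. The precompact family $\{u^\ep\}$ thus has $u^0$ as its only limit point as $\ep\to0$. This proves Theorem \ref{thm:main}. \qed

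\begin{rem}
The proof of Proposition \ref{prop:lower} works for any subsolution $\phi$ of (E) satisfying \eqref{constraint}. So $u^0$ is also the largest such \emph{subsolution}, as in the first order result of \cite{DFIZ}. The argument of \cite{MT} is confined to solutions because it needs a bound on $a\Del\phi$.
\end{rem}

\begin{rem}
It is also shown in \cite{MT} that the measures in $\cM$ are holonomic and minimize the action. These properties and the commutation lemma have their own interest. They are not part of Theorem \ref{thm:main}, and we neither use nor reprove them.
\end{rem}

\section{Convergence without measures}\label{sec:three}

This section uses only Lemma \ref{lem:std} with $f=0$ and the convexity of $H$.

\begin{prop}\label{prop:three}
If $0<\lam<\ep<\del$, then $u^\lam-u^\ep\le\|u^\lam-u^\del\|_\infty$ in $\T^n$.
\end{prop}

\begin{proof}
Define $t\in(0,1)$ by $t(\del-\ep)=(1-t)(\ep-\lam)$. For $0<\eta\le1$, set
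\[
z:=(1-t)u^{\lam,\eta}+tu^{\del,\eta}, \qquad m:=\|u^{\lam,\eta}-u^{\del,\eta}\|_\infty .
\]
By convexity, $F^\eta[z]\le-(1-t)\lam u^{\lam,\eta}-t\del u^{\del,\eta}$, and so
\[
\ep z+F^\eta[z]\le(1-t)(\ep-\lam)(u^{\lam,\eta}-u^{\del,\eta})\le\ep(1-t)m .
\]
At a maximum point of $z-u^{\ep,\eta}$ we have $F^\eta[z]\ge F^\eta[u^{\ep,\eta}]=-\ep u^{\ep,\eta}$. Hence $z-u^{\ep,\eta}\le(1-t)m$ in $\T^n$. Adding $u^{\lam,\eta}-z\le tm$ gives $u^{\lam,\eta}-u^{\ep,\eta}\le m$. Now let $\eta\to0$.
\end{proof}

To deduce the convergence of $u^\ep$, let $u$ and $\tilde u$ be two limit points. In Proposition \ref{prop:three}, first let $\lam\to0$ along a sequence with $u^\lam\to u$, and then let $\ep\to0$ along a sequence with $u^\ep\to\tilde u$. This gives
\[
u-\tilde u\le\|u-u^\del\|_\infty \qquad\text{for every } \del>0.
\]
The infimum of the right side over $\del$ is $0$, so $u\le\tilde u$. By symmetry $u=\tilde u$.

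\appendix
\section{Proof of Lemma \ref{lem:std}}

The arguments are classical. We include them to confirm that (H1) and (H2) suffice. Replacing $H$ by $H-f$, we may assume $f=0$.

\smallskip
\noindent\emph{Estimates.} Put $A:=a+\eta^2$, and let $v\in C^2(\T^n)$ solve $\ep v+H(x,Dv)=A\Del v$. By Schauder theory, $v\in C^3(\T^n)$. The maximum principle gives uniqueness and $\|\ep v\|_\infty\le\|H(\cdot,0)\|_\infty$. Differentiating the equation, we find that $\psi:=|Dv|^2/2$ satisfies
\[
2\ep\psi+D_pH\cdot D\psi-A\Del\psi+A|D^2v|^2=(Da\cdot Dv)\Del v-D_xH\cdot Dv .
\]
At a maximum point of $\psi$ the first three terms are nonnegative. Let $h$ be the value of $A\Del v=\ep v+H(x,Dv)$ at that point. Multiplying by $nA$ and using (H1), we obtain there
\[
h^2\le nA^2|D^2v|^2\le n\big(|Da|\,|h|+A|D_xH|\big)|Dv|\le C(1+|h|)|Dv| .
\]
Thus $|h|\le C(1+|Dv|)$, and so $H(x,Dv)\le C(1+|Dv|)$ at that point. By superlinearity, $\|Dv\|_\infty\le C$ with $C$ independent of $\ep$ and $\eta$.

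\smallskip
\noindent\emph{Existence.} We use the method of continuity in $C^{2,1/2}(\T^n)$, with the Hamiltonians $sH+(1-s)|p|^2$, $0\le s\le1$. Since $H$ is bounded below, they satisfy (H1) uniformly in $s$. For $s=0$ the solution is $v=0$. The set of $s$ for which a solution exists is open, because $\ep>0$ makes the linearized operator invertible. It is closed by the estimates above together with the $W^{2,q}$ and Schauder estimates for the Laplacian \cite{GT}. This proves (i).

\smallskip
\noindent\emph{Comparison.} Let $w$ be a subsolution and $z$ a supersolution of $\ep v+F[v]=0$, and suppose that one of them is $K$-Lipschitz. We claim that $w\le z$. For $\al>0$, let $(x,y)$ maximize $w(x)-z(y)-|x-y|^2/(2\al)$ over $\R^n\times\R^n$. Then $p:=(x-y)/\al$ satisfies $|p|\le K$. By \cite[Theorem 3.2]{CIL}, there are symmetric matrices $X,Y$ with $(p,X)\in\overline J^{2,+}w(x)$, $(p,Y)\in\overline J^{2,-}z(y)$ and
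\[
X\xi\cdot\xi-Y\zeta\cdot\zeta\le\frac3\al|\xi-\zeta|^2 \qquad\text{for all } \xi,\zeta\in\R^n.
\]
Take $\xi=\sqrt{a(x)}\,e_i$ and $\zeta=\sqrt{a(y)}\,e_i$, and sum over $i$. Since $\sqrt a$ is Lipschitz by (H2) and $|x-y|\le K\al$, the two viscosity inequalities give
\begin{align*}
\ep\max(w-z)&\le\ep\big(w(x)-z(y)\big)\\
&\le H(y,p)-H(x,p)+\frac{3n}{\al}\big|\sqrt{a(x)}-\sqrt{a(y)}\big|^2\le C\al .
\end{align*}
The claim follows as $\al\to0$.

\smallskip
\noindent\emph{The limit $\eta\to0$.} By (i), the family $\{v^\eta\}$ is precompact in $C(\T^n)$. By stability, each limit point $v$ as $\eta\to0$ is a Lipschitz solution of $\ep v+F[v]=0$. By the claim, $v$ lies above every subsolution and below every supersolution. In particular the limit point is unique, which proves (ii). \qed

\end{document}
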